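\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\cA}{\mathcal A}

\begin{document}

\title{Phase transitions of GUP-corrected Kerr-Newman-AdS and Born-Infeld-AdS black holes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the critical behaviors of the Kerr-Newman-AdS and Born-Infeld-AdS black holes corrected by a generalized uncertainty principle (GUP). The GUP may contain all powers of the momentum from the second upward, with arbitrary nonnegative coefficients. We prove that each black hole has at most one physical critical point, that the heat capacity diverges at most three times on an isobar, and that there is no triple point. The critical point exists above a sharp threshold in the spin or the charge. For the quadratic GUP with minimal length $\alpha$, the Kerr-AdS threshold is $\alpha^2/|J|\approx2.90$, and the Born-Infeld threshold is an explicit curve. Planar and hyperbolic Born-Infeld horizons have no critical point.
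\end{abstract}

\section{Introduction}

Black holes in AdS space undergo the Hawking-Page transition \cite{HP} and, at fixed charge, a Van der Waals (VdW)-like transition \cite{CEJM}. The analogy with a fluid becomes close when the cosmological constant is treated as a pressure \cite{KRT,KM}. The Kerr-Newman-AdS black hole has a similar transition \cite{CCK,CWL}, and Lee, Lee and Thakur recently proved that its critical point is unique \cite{LLT}. The Born-Infeld-AdS black hole also has a reentrant phase transition (RPT) \cite{GKM}, and rotating black holes in higher dimensions can have triple points \cite{AKMS}.

The GUP changes the temperature and the entropy of a black hole \cite{ACS,XW}. Its effect on the RN-AdS black hole was studied for the quadratic GUP in \cite{SM,ML} and later in \cite{BHT}. Ma and Liu \cite{ML} found up to three apparent critical points. From the Gibbs free energy at representative parameter values they concluded that at most one is physical, and that it requires a spherical horizon and $\alpha^2/Q^2<1.535$. They expected richer phase structures for the Born-Infeld-AdS and Kerr-AdS black holes, and left these cases open. More recently, a bound of three divergences of the heat capacity was obtained for the static Kehagias-Sfetsos black hole with a quadratic extended GUP \cite{Saka}.

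In this paper we treat both open cases, allowing charge and spin together. We take the all-order GUP
\begin{equation}\label{gup}
\Delta x\,\Delta p\ge\hbar\Big(1+\sum_{n\ge2}c_n\,\Delta p^{\,n}\Big),\qquad c_n\ge0,
\end{equation}
and assume that the resulting bound on $\Delta x$ attains a minimum $2\alpha$ inside the domain of convergence. This class contains the quadratic GUP \cite{KMM}, every nonconstant polynomial of the form (\ref{gup}), the exponential GUP \cite{Nouicer} and the GUP of Pedram \cite{Pedram}. We prove that the physical critical point remains unique for all parameter values, and that no new type of transition appears. For the rotating black hole we start from an identity for the squared mass used in \cite{LLT}. There the third entropy derivative of $M^2$ has a single zero. With a minimal length this is no longer so, and most of our work goes into controlling its zeros.

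In Sec.~2 we set up the corrected thermodynamics and derive inequalities obeyed by every GUP of the form (\ref{gup}). In Sec.~3 we count the physical critical points and find the thresholds. In Sec.~4 we classify the transitions through the Gibbs free energy. Sec.~5 contains our conclusions.

\section{Thermodynamics of the AdS black holes with GUP correction}

We set $G=\hbar=1$ and use the area radius $R=\sqrt{A/4\pi}$. For a rotating black hole $R$ is twice the irreducible mass, which is the characteristic size proposed in \cite{XW}. Saturating (\ref{gup}) with $\Delta x=2R$ and $\Delta p=1/(2y)$ gives
\begin{equation}
R=\varphi(y)=y+\sum_{n\ge2}f_n\,y^{1-n},\qquad f_n=2^{-n}c_n\ge0 .
\end{equation}
The function $\varphi$ is strictly convex with minimum $\alpha$. We use its increasing branch, which defines $y(R)$ for $R>\alpha$. The prescription of \cite{XW,ML} is $dA/dS=4\Delta x\Delta p$, that is,
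\begin{equation}\label{ST}
\frac{dS}{dR}=2\pi y,\qquad T=\frac{\partial M}{\partial S}=\frac{1}{2\pi y}\frac{\partial M}{\partial R}.
\end{equation}
The mass $M(R)$ is not corrected. We work at fixed charge $Q$, angular momentum $J$ and pressure $P>0$.

For a function $X(R)$ write $X_i=R^i\,d^iX/dR^i$, and let $D=R\,d/dR$. The GUP will enter only through
\begin{equation}
\beta=\frac{S_1}{S_2},\qquad z=-\frac{S_3}{S_2},\qquad W=\frac{S_4}{S_2},\qquad Z=-\frac{S_5}{S_2},
\end{equation}
and the abbreviations
\begin{equation}
\kappa=1/\beta,\qquad a=\kappa-1,\qquad \varepsilon=1-\beta=a\beta,\qquad \delta=\varepsilon/z,\qquad \omega=W/z-2\kappa .
\end{equation}
For the quadratic GUP, $c_2=\alpha^2$, one has
\begin{equation}\label{quad}
\beta=\sqrt{1-\alpha^2/R^2},\qquad z=(1-\beta)/\beta^2,\qquad W=3z/\beta^2 .
\end{equation}

\begin{lemma}\label{Lgup}
As $R$ runs from $\alpha$ to $\infty$, $\beta$ increases from $0$ to $1$ and $z$ decreases from $\infty$ to $0$. Moreover $D^2\ln z>0$, and
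\begin{gather}
z\ge\kappa a,\qquad \delta\le\beta^2,\qquad \omega\ge3z+\kappa,\qquad W\ge 3z^2+3\kappa z,\label{g1}\\
Z/z\ge\omega^2+(5\kappa+2z)\omega+6\kappa^2+7\kappa z,\label{g2}\\
\delta\ge1/\omega\quad\text{if }\omega\le3.\label{g3}
\end{gather}
\end{lemma}

\begin{proof}
Put $N=n-1\ge1$ and $\langle X\rangle=\varphi^{-1}\sum_n nf_ny^{1-n}X(N)$. Differentiating the inverse function $y(R)$ gives
\begin{align*}
\varepsilon&=\langle1\rangle,\qquad z=\kappa^2\langle N\rangle,\qquad W=3z^2+\kappa^3\langle N(N+2)\rangle,\\
Z&=15z^3+10z\kappa^3\langle N(N+2)\rangle+\kappa^4\langle N(N+2)(N+3)\rangle .
\end{align*}
Thus $\omega=3z+\kappa\bar N$ with $\bar N=\langle N^2\rangle/\langle N\rangle\ge1$, and (\ref{g1}) follows. Jensen's inequality gives $\langle N(N+2)(N+3)\rangle\ge\langle N\rangle(\bar N+2)(\bar N+3)$. Hence
\[
Z/z\ge\omega^2+(5\kappa+4z)\omega+6\kappa^2+5\kappa z-6z^2,
\]
and $2z\omega\ge6z^2+2\kappa z$ yields (\ref{g2}). By the Cauchy-Schwarz inequality, $1/\delta\le\kappa^2\bar N=\omega+a\omega-3\kappa z$. This is at most $\omega$ when $\omega\le3$, which is (\ref{g3}).

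The definitions give $D\beta=\varepsilon+\beta z>0$ and $Dz=z+z^2-W<0$. The limits follow from $\beta=y\varphi'/\varphi$ and $z=\kappa^2\langle N\rangle$. Finally, by (\ref{g2}),
\[
D^2\ln z=Dz+Z/z-(W/z)^2-W/z>z\omega+5\kappa z>0.\qedhere
\]
\end{proof}

We denote by $\bar R$ the radius where $\beta=1/2$. So $R>\bar R$ means $a<1$ and $\varepsilon<1/2$.

A \emph{Davies point} is a state with $T>0$ and $\partial_ST=0$, where the heat capacity $C_P=T/\partial_ST$ diverges. It is a \emph{critical point} if also $\partial_S^2T=0$. We call a critical point \emph{physical} if $T$ increases through it. In Sec.~4 we show that these are exactly the critical points of lowest Gibbs free energy, as in \cite{ML}.

On each isobar we shall use an analytic function $\cA(R)$ that has the sign of $\partial_ST$ and is positive at large $R$. A local minimum with $\cA\le0$ will be called a \emph{dip}. A physical critical point is a dip with $\cA=0$ and $T>0$. The main step is to prove the following property:
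\begin{equation}\label{prop}
\text{$\cA$ is strictly increasing to the right of any dip.}
\end{equation}
In particular, an isobar then has at most one dip.

\section{Number of the physical critical points}

\subsection{The Born-Infeld-AdS black hole}

Let $b$ be the Born-Infeld parameter, $Q\ne0$ the charge and $k=0,\pm1$ the horizon curvature. With the normalization of \cite{ML} and $p=8\pi P$, the mass obeys \cite{CPW,GKM}
\begin{equation}
2\frac{\partial M}{\partial R}=k+pR^2-m,\qquad m=2b^2\Big(\sqrt{R^4+Q^2/b^2}-R^2\Big).
\end{equation}
Put $w=R^2/\sqrt{R^4+Q^2/b^2}$ and $\chi=wm/R^2$. Then
\[
Dw=2w(1-w^2),\qquad Dm=-2wm,\qquad D\chi=-2w(1+w)\chi .
\]
The Maxwell case is included as $w=1$, $m=Q^2/R^2$. By (\ref{ST}), $\partial_ST$ has the sign of
\begin{equation}\label{F}
\cA=F-k,\qquad F=(2\beta-1)pR^2+(1+2\beta w)m .
\end{equation}
Differentiation gives
\begin{equation}
DF=2\beta R^2(p+\chi)(z-\zeta),\qquad \zeta=\sigma-1,\qquad \sigma=\frac{2w(1+w)\chi}{p+\chi},
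\end{equation}
together with
\begin{equation}\label{sig}
D\ln\sigma=2-6w^2+\sigma,\qquad D^2\ln\sigma=D\sigma-24w^2(1-w^2).
\end{equation}

We first locate the stationary points of $F$. By (\ref{sig}), $D\sigma$ can change sign only from positive to negative; in the Maxwell case it is always negative. Since $\sigma\to0$ at infinity, the set where $\zeta>0$ is empty or a bounded interval. On the part of it where $\sigma$ increases, $\ln(z/\zeta)$ strictly decreases. On the remaining part $\ln\sigma$ is concave in $\ln R$, and so is $\ln\zeta=\ln(e^{\ln\sigma}-1)$. Lemma~\ref{Lgup} then gives $D^2\ln(z/\zeta)>0$ there.

Thus $\ln(z/\zeta)$ has a single stationary point, and it tends to $+\infty$ at both ends. The set $I_p=\{R:z\le\zeta\}$ is therefore empty, a point, or a compact interval whose ends are simple zeros of $z-\zeta$. Only in the last case does $F$ have a local minimum, namely at the right end $R_+(p)$. Beyond it $F$ increases, which proves (\ref{prop}).

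At a point where $z=\zeta$, Eq.~(\ref{sig}) gives
\begin{equation}\label{tang}
D(z-\zeta)=3(1+z)(2w^2-1)-W .
\end{equation}
If the right-hand side is nonnegative, (\ref{g1}) implies $z(z+a)\le1$. Then $a<z<1$, so $\beta>1/2$ and $F>0$. Any other stationary point of $F$ is a local maximum followed by the minimum at $R_+$. Hence \emph{all stationary values of $F$ are positive}. Since $F\to+\infty$, for $k\le0$ the function $F-k$ has at most one zero, and this zero is simple.

Now we vary the pressure. At fixed $R$, $\zeta$ strictly decreases with $p$. It is negative for all $R>\alpha$ when $p$ is large. As $p\to0$ it tends to $2w(1+w)-1$, which exceeds $z$ at large $R$. So $I_p$ has an interior exactly for $0<p<p_*$, with some finite $p_*$. At $p_*$ it is a single point $R_*$, where (\ref{tang}) vanishes:
\begin{equation}\label{Rstar}
W=3(1+z)(2w^2-1).
\end{equation}
Conversely, any root of (\ref{Rstar}) has $w^2>1/2$ and $z<1$. It is then a double zero of $z-\zeta$ for the positive pressure
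\begin{equation}\label{pstar}
p=\chi\Big(\frac{2w(1+w)}{1+z}-1\Big).
\end{equation}
Therefore $R_*$ is the only root.

The value of $F$ at its local minimum satisfies
\begin{equation}
\frac{d}{dp}F\big(R_+(p),p\big)=(2\beta-1)R_+^2>0 .
\end{equation}
As $p\to0$ we have $R_+\to\infty$. Also $\zeta>0$ implies $p<3\chi$, so $F(R_+)\le6m\to0$. The minimum value thus increases from $0$ to $F(R_*,p_*)$. Using (\ref{pstar}) and $(1+w)m=2wQ^2/R^2$, this limit is
\begin{equation}\label{Fstar}
F_*=\frac{2wQ^2}{R^2}\Big[1+\frac{2(2\beta-1)w^2}{1+z}\Big]\bigg|_{R=R_*}.
\end{equation}
A physical critical point is a solution of $F(R_+,p)=k$. Its temperature is positive, because there $k+pR^2-m=2\beta R^2(p+\chi)$. We have proved:

\begin{theorem}\label{TBI}
For every GUP of the form (\ref{gup}), the Born-Infeld-AdS black hole satisfies (\ref{prop}). For $k=0,-1$ it has no critical point. For $k=1$ it has exactly one physical critical point if $F_*>1$, and none otherwise.
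\end{theorem}

At fixed $Q/b$ the quantity $F_*$ is proportional to $Q^2$, so $F_*=1$ is a sharp threshold in the charge. For the quadratic GUP, (\ref{quad}) and (\ref{Rstar}) give it explicitly:
\begin{equation}\label{curve}
\frac{\alpha^2}{Q^2}=2w(1-\beta^2)\Upsilon,\qquad b|Q|=\frac{1}{2\Upsilon\sqrt{1-w^2}},
\end{equation}
where
\[
w^2=\frac12+\frac{1-\beta}{2\beta^2(1-\beta+\beta^2)},\qquad \Upsilon=1+\frac{2\beta^2(2\beta-1)w^2}{1-\beta+\beta^2}.
\]
The parameter $\beta$ runs from the root $\beta_0\approx0.661$ of $\beta^4-\beta^3+\beta^2+\beta=1$ up to $1$. At $\beta_0$ we have $w=1$ and recover $\alpha^2/Q^2\approx1.535$ \cite{ML}. At $\beta=1$ we recover the semiclassical threshold $b|Q|=1/\sqrt8$ \cite{GKM}.

\subsection{The Kerr-Newman-AdS black hole}

With $\lambda=8\pi P/3$, the mass is given by \cite{CCK}
\begin{equation}
h\equiv4M^2=\frac{(R^2+Q^2+\lambda R^4)^2+4J^2(1+\lambda R^2)}{R^2}.
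\end{equation}
We introduce $\ell=\lambda R^2$, $q=Q^2/R^2$, $j=4J^2/R^4$, $K=q^2+j$, and
\begin{align}
H&=h/R^2=(1+q+\ell)^2+j(1+\ell),\notag\\
U&=h_1/(2R^2)=1-K+(4+2q)\ell+3\ell^2,\\
B&=(h_2-h_1)/(4R^2)=2K+4\ell+6\ell^2 .\notag
\end{align}
The temperature has the sign of $U$, which increases with $R$. Since $h$ contains only the powers $R^{-2},R^0,\dots,R^6$, one checks term by term that
\begin{align}
h_3-3(h_2-h_1)&=48R^2(\ell^2-K)=h_5/15,\label{i1}\\
15(h_2-h_1)-h_4&=192R^2\ell,\label{i2}\\
h_4+2h_3-9(h_2-h_1)&=384R^2\ell^2.\label{i3}
\end{align}

Let $h^{(i)}$ denote derivatives with respect to $S$. As in \cite{LLT} we take
\begin{equation}
\cA=2hh^{(2)}-(h^{(1)})^2=8h^{3/2}\partial_ST,\qquad \partial_S\cA=2hh^{(3)} .
\end{equation}
The chain rule gives $\cA=4R^4\Psi/S_1^2$ and $h^{(3)}=4R^2E/S_1^3$, where
\begin{align}
\Psi&=H(2B-aU)-U^2,\\
E&=12(\ell^2-K)-3aB+\gamma U,\qquad \gamma=\tfrac12\kappa(3a+z).\label{E}
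\end{align}
If $U\le0$, then $K>\ell^2$ and $E<0$. So every zero of $E$ has $U>0$.

\subsubsection*{Dependence on the pressure}

\begin{lemma}\label{L2}
Fix $R>\bar R$. Then $\Psi$ strictly increases with $J^2$. If $\Psi\le0$ for some $\lambda\ge0$, then $q<1/2$, $j\le1/3$, $U>0$, and $\Psi/(1+q+\ell)^3$ has a positive $\lambda$-derivative for all $\lambda\ge0$.
\end{lemma}

\begin{proof}
With $\nu=1+q+\ell$, expansion in $j$ gives
\begin{equation}\label{Psi}
\Psi=\nu^3\big[3(1-a)\ell+(3+a)q-1-a\big]+jX+j^2Y,
\end{equation}
where $Y=(4+a)\ell+3+a$ and
\begin{align*}
X={}&(12-3a)\ell^3+(30-6a-2aq)\ell^2+\big[24-3a+12q+(4+a)q^2\big]\ell\\
&+6+(8+2a)q+(6+2a)q^2 .
\end{align*}
For $a<1$ we have $Y>0$, and also $X>0$ because $9\ell^3+4q^2\ell\ge12q\ell^2$. This proves the first claim, and shows that $\Psi\le0$ forces $q<1/2$. For such $q$,
\begin{align*}
\nu\partial_\ell X-3X={}&\big[6-3a+(36-7a)q\big]\ell^2+2\big[6-3a+(18-8a)q-(4+3a)q^2\big]\ell\\
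&+6-3a+(12-9a)q-(2+5a)q^2+(4+a)q^3\ \ge\ 3(1+\ell)^2,
\end{align*}
since each coefficient is smallest at $a=1$. So $X/\nu^3$ increases with $\ell$ and is at least $6/(1+q)^2$. Now $\Psi\le0$ gives $j\le(1-2q)(1+q)^2/3\le1/3$. Hence $K<1$ and $U>0$. Finally $\nu\partial_\ell Y-3Y\ge-7-10\ell$, so
\[
\partial_\ell(\Psi/\nu^3)\ge3(1-a)+j\nu^{-4}\big[3(1+\ell)^2-\tfrac13(7+10\ell)\big]>0.\qedhere
\]
\end{proof}

\begin{lemma}\label{L3}
If $\Psi=E=0$ at $R>\bar R$ and $\lambda=\lambda_0>0$, then $E<0$ at this $R$ for $0<\lambda<\lambda_0$.
\end{lemma}

\begin{proof}
Write $E=e_0+e_1\ell+e_2\ell^2$, with
\begin{equation}\label{ecoef}
e_0=\gamma-(12+6a+\gamma)K,\qquad e_1=(4+2q)\gamma-12a,\qquad e_2=12-18a+3\gamma .
\end{equation}
By (\ref{g1}), $\gamma\ge2a+\frac52a^2$, so $e_2\ge12-12a+\frac{15}2a^2>0$. By convexity it suffices to show $e_0\le0$.

Suppose that $e_0>0$. Then $e_1+e_2\ell<0$ at $\lambda_0$, so $\gamma<3a$ and $a<2/5$. It follows that
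\[
K<\frac a4<\frac1{10},\qquad q<\frac13,\qquad \ell<\frac{4a-10a^2}{12-12a+\frac{15}2a^2}<\frac1{20}.
\]
Thus $H<1.77+3\ell$ and $U>0.9+4\ell$, so that $U^2/H>U/2>0.45+2\ell$. On the other hand $2B-aU<aK+8.6\ell<0.04+8.6\ell$. Therefore $\Psi/H<6.6\ell-0.41<0$, a contradiction.
\end{proof}

\subsubsection*{Dependence on the radius}

Consider a point where $h^{(3)}=0$. Put $\rho=S_1h^{(2)}/h^{(1)}$ and $C=h^{(1)}S_2=2\kappa R^2U>0$. The chain rule gives
\begin{align*}
h_2-h_1&=C(\varepsilon+\beta\rho),\qquad h_3=C(3\rho-z),\\
h_4&=C\big[W+\rho(3\kappa-4z)\big]+S_1^4h^{(4)},\\
h_5&=C\big[-Z+\rho(5W-10\kappa z)\big]+S_1^5h^{(5)}\qquad\text{if also }h^{(4)}=0 .
\end{align*}
The first equation shows that $\rho>-a$. From (\ref{i1}) and the definitions of $B$ and $U$ we obtain
\begin{gather}
K-\ell^2=\theta U,\qquad \theta=\frac{\kappa z+3a(1-\rho)}{24},\label{theta}\\
\frac{8\ell+16\ell^2}{U}=\rho+a-4\theta,\qquad (1+\theta)U=1+(4+2q)\ell+2\ell^2 .\label{two}
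\end{gather}

\begin{lemma}\label{L4}
Every dip lies in $R>\bar R$.
\end{lemma}

\begin{proof}
At a dip $h^{(3)}=0$ and $h^{(4)}\ge0$. The condition $\cA\le0$ reads $\rho\le\mu$, where $\mu=U/H<3$. Suppose that $a\ge1$, and put $d=\ell^2-K$. By (\ref{theta}) and (\ref{g1}),
\begin{equation}\label{d}
d\le\frac{aU}{24}\,(3\mu-3-\kappa^2)\le\frac U{12},
\end{equation}
because $(\kappa-1)(6-\kappa^2)\le2$ for $\kappa\ge2$. Also
\[
U-d=1+(4+2q)\ell+2\ell^2\le\tfrac32\big[1+(2+2q)\ell+2\ell^2\big]\le\tfrac32(H+d).
\]
Together these give $\mu\le36/19<7/3$. The first inequality of (\ref{d}) then gives $d\le0$, and so $\rho\le\mu\le3/2$.

Since $h^{(4)}\ge0$, Eq.~(\ref{i2}) implies $W\le15\varepsilon+\rho(15\beta-3\kappa+4z)$. The last bracket is positive, as $z\ge\kappa\ge2$. Hence $W\le9.75+6z$. But (\ref{g1}) gives $W\ge12+6z$, a contradiction.
\end{proof}

\begin{lemma}\label{L5}
If $h^{(3)}=h^{(4)}=0$ at some $R>\bar R$, then $h^{(5)}>0$ there.
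\end{lemma}

\begin{proof}
By (\ref{i1}), $S_1^5h^{(5)}/C=Z-15z-45\varepsilon(1-\rho)-5\rho z\omega$. In view of (\ref{g2}), it is enough to prove that
\begin{equation}
\Theta\equiv\omega^2+(5\kappa+2z-5\rho)\omega+6\kappa^2+7\kappa z-15-45\delta(1-\rho)>0 .
\end{equation}
With $L=192\beta\ell^2/U\ge0$, Eq.~(\ref{i3}) becomes
\begin{equation}\label{L}
L/z=\omega+2a-4\rho-9\delta(1-\rho)+3\kappa\delta\rho .
\end{equation}

\emph{Case 1: $\rho\le1/2$.} Let $\xi=a(2+3\delta\rho)$ and $\hat\omega=\omega+\xi$. Since $\delta\rho\ge-a\beta^2\ge-1/4$, we have $0<\xi\le7a/2$. For $\rho<0$ we have $\xi\le2a$ and $1-\rho<1+a$. The condition $L\ge0$ reads
\begin{equation}\label{del}
(9-12\rho)\,\delta\le\hat\omega-4\rho .
\end{equation}
If $\hat\omega<3$, then (\ref{g3}) gives $\delta>1/\hat\omega$, and (\ref{del}) gives $(\hat\omega-3)(\hat\omega+3-4\rho)>0$, which is false. So $\hat\omega\ge3$.

Put $\Theta_0(x)=x^2+5(1-\rho)(x-9\delta)-9$. Using (\ref{del}) again,
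\[
\Theta_0(\hat\omega)\ge(\hat\omega-3)\Big[\hat\omega+3-\frac{20\rho(1-\rho)}{3-4\rho}\Big]\ge0 .
\]
The bounds on $\xi$ and the inequality $z\ge\kappa a$ give
\begin{align*}
\Theta_0(\hat\omega)-\Theta_0(\omega)&=\xi\big[2\omega+\xi+5(1-\rho)\big]\le7a\omega+17.5a+14a^2,\\
\Theta-\Theta_0(\omega)&=(5a+2z)\omega+12a+6a^2+7\kappa z\ge7a\omega+19a+20a^2 .
\end{align*}
Hence $\Theta>\Theta_0(\hat\omega)\ge0$.

\emph{Preparation for $\rho\ge1/2$.} We eliminate $9\delta(1-\rho)$ from $\Theta$ by (\ref{L}) and use $\kappa\delta\le1$. This gives
\begin{equation}\label{Th}
\Theta\ge(\omega-1)\,\Xi+9z+\frac{5L}z-8,\qquad \Xi=\omega+1+2z+5a-5\rho .
\end{equation}
For any $t\ge0$, the inequality $(1-t\ell)^2\ge0$ and the second equation of (\ref{two}) imply $2(t+2)\ell\le(1+\theta)U+(t^2-2)\ell^2$. Inserting this into the first equation of (\ref{two}), we find
\begin{equation}\label{Lt}
\frac{t^2+4t+6}{8}\,L\ge6(t+2)\rho-24+24\varepsilon+3(t+1)\varepsilon(1-\rho)-(t+3)z .
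\end{equation}
Take $t=14$ and write $\rho=\frac12+r$. Since $\varepsilon<1/2$, we get $L\ge\frac4{129}(24+73.5r-17z)$, and so
\begin{equation}\label{14}
9z+\frac{5L}z-8\ge9z+\frac{3.7+11r}{z}-10.7 .
\end{equation}
The right-hand side is at least $2\sqrt{33.3}-10.7>0.8$.

\emph{Case 2: $1/2\le\rho\le2$.} Since $\omega>1$, we have $(\omega-1)\Xi\ge-\frac14(\frac12+5r-2z)_+^2$, where $x_+=\max(x,0)$. The sum of this bound and the right-hand side of (\ref{14}) is concave in $r$. At $r=0$ it exceeds $0.8-1/16>0$. At $r=3/2$ it is at least $2\sqrt{181.8}-10.7-16>0$. So $\Theta>0$.

\emph{Case 3: $\rho\ge2$.} By (\ref{Th}) and (\ref{14}), it suffices to show $\Xi\ge0$. For $\rho\le z$ this follows from $\omega\ge3z+1$, so let $\rho>z$. Eq.~(\ref{two}) gives $\rho+a-4\theta\le8(1+\theta)$. Hence $(\frac12+a)\rho<8+\frac a2$, and $\rho<16$. Taking $t=1$ in (\ref{Lt}), and using $a\le2\varepsilon\le1$, we get
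\[
L-9\varepsilon(\rho-1)-3a\rho\ge4+3(\rho-2)-3z .
\]
We eliminate $\omega$ from $\Xi$ by (\ref{L}) and find
\begin{align*}
\Xi&=\frac{L-9\varepsilon(\rho-1)-3a\rho}{z}+1+2z+3a-\rho\\
&\ge\frac{3\rho-2}{z}+2z-\rho-2\ \ge\ 2\sqrt{6\rho-4}-\rho-2 .
\end{align*}
The last function is concave, and it is positive at $\rho=2$ and at $\rho=16$.
\end{proof}

\subsubsection*{Uniqueness and threshold}

We call a point with $R>\bar R$, $\lambda>0$ and $\Psi=h^{(3)}=h^{(4)}=0$ \emph{degenerate}.

\begin{theorem}\label{TKN}
For every GUP of the form (\ref{gup}) and all $Q$ and $J$, the Kerr-Newman-AdS black hole satisfies (\ref{prop}) and has at most one physical critical point. There is a threshold $J_*(Q)\le\bar R^2/\sqrt{12}$ such that this point exists for $|J|>J_*$ and does not exist for $|J|<J_*$. If a degenerate point exists, then $|J|=J_*$ and there is no physical critical point.
\end{theorem}

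\begin{proof}
\emph{Property (\ref{prop}).} By (\ref{ecoef}), $E$ is a positive multiple of $\Gamma(R)-Q^4-4J^2$, where
\begin{equation}
\Gamma=\frac{R^4(\gamma+e_1\ell+e_2\ell^2)}{12+6a+\gamma}
\end{equation}
does not depend on $J$. Suppose that $\Gamma'=0$ at a point $R>\bar R$ where $\Gamma\ge Q^4$. Lemma~\ref{L5}, applied to the black hole with $4J^2=\Gamma-Q^4$, gives $\Gamma''>0$ there. So once $\Gamma\ge Q^4$ and $\Gamma'\ge0$ at a point beyond $\bar R$, $\Gamma'$ stays positive to the right of it. In other words,
\begin{equation}\label{after}
R_0>\bar R,\quad h^{(3)}(R_0)=0,\quad h^{(4)}(R_0)\ge0\quad\Longrightarrow\quad h^{(3)}>0\ \text{ for }R>R_0 .
\end{equation}
Together with Lemma~\ref{L4}, this proves (\ref{prop}). Lemma~\ref{L5} also shows that $h^{(4)}>0$ at a dip, since otherwise $\cA$ would have an inflection there.

\emph{Uniqueness.} Let $(R_c,\lambda_c)$ be a physical critical point or a degenerate point, and let $0<\lambda<\lambda_c$. By Lemmas~\ref{L2}--\ref{L4}, both $\cA$ and $\partial_S\cA$ are negative at $(R_c,\lambda)$. So this isobar has a dip with $\cA<0$. Being its only dip, it excludes a physical critical point on the isobar. As each isobar has at most one dip, there is at most one physical critical point.

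If the point is degenerate, a physical critical point at some $\lambda\ge\lambda_c$ would produce a dip on the isobar $\lambda_c$, by the same argument. This dip differs from $R_c$, because $h^{(4)}>0$ there. Applying (\ref{after}) to the smaller of the two radii gives a contradiction. So there is no physical critical point in this case.

\emph{Existence.} Suppose that $R_0>\bar R$, $\lambda_0>0$, and $\Psi(R,\lambda_0)>0$ for all $R\ge R_0$. Suppose also that at $R_0$ one of the following holds throughout $0<\lambda<\lambda_0$:
\[
\text{(i) }\Psi>0,\qquad\text{(ii) }E<0 .
\]
We claim that a physical critical point exists. By (\ref{Psi}), $\Psi\to-1$ as $R\to\infty$ at $\lambda=0$, while $\Psi/\nu^3\ge3(1-a)\lambda R^2-2$. Hence there is a largest $\lambda'\in(0,\lambda_0)$ for which $\Psi\le0$ somewhere on $[R_0,\infty)$. At $\lambda'$ the function $\Psi$ is nonnegative on this half-line and has a zero. Either of (i) and (ii) prevents the zero from lying at $R_0$. It is therefore a dip with $\cA=0$, and $T>0$ by Lemma~\ref{L2}. This proves the claim.

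If $|J|>\bar R^2/\sqrt{12}$, choose $R_0>\bar R$ with $j>1/3$, and take $\lambda_0$ large. Then (i) holds by Lemma~\ref{L2}, and a physical critical point exists.

Finally, let $(R_c,\lambda_c)$ be a physical critical point or a degenerate point for the spin $J_0$, and let $|J|>|J_0|$. By (\ref{after}), $\Psi\ge0$ for $R\ge R_c$ at $J_0$ and $\lambda_c$. Raising $J^2$ raises $\Psi$ and lowers $E$. So the claim applies with $(R_0,\lambda_0)=(R_c,\lambda_c)$, where (ii) holds by Lemma~\ref{L3}. Thus existence is preserved when $|J|$ increases, and the statements on $J_*$ follow.
\end{proof}

The last part of the theorem reduces the threshold to finding one solution of $\Psi=E=\Gamma'=0$. For the quadratic GUP and $Q=0$, the equation $E=0$ reads
\begin{equation}
K=\frac{(1-\beta)\big[1+3\beta+4\ell(1+3\beta-6\beta^2)\big]+3\ell^2(20\beta^3-15\beta^2+2\beta+1)}{12\beta^3+9\beta^2+2\beta+1}.
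\end{equation}
The condition $\Gamma'=0$ is then a quadratic equation for $\ell$, with one positive root for $0.619\le\beta\le0.620$. At the two ends of this range, direct evaluation gives
\begin{center}
\begin{tabular}{c|ccc}
$\beta$&$\ell$&$K$&$\Psi/(HU)$\\\hline
$0.619$&$0.2570$&$0.1818$&$+0.0034$\\
$0.620$&$0.2540$&$0.1800$&$-0.0040$
\end{tabular}
\end{center}
A degenerate point lies in between. Since $\alpha^2/|J|=2(1-\beta^2)/\sqrt K$, the Kerr-AdS black hole has a physical critical point exactly when $\alpha^2/|J|$ is below the threshold
\begin{equation}
\alpha^2/J_*(0)\approx2.90 .
\end{equation}

\section{Gibbs free energy and the phase transitions}

As in \cite{ML}, we compare $G=M-TS$ among the equilibrium black holes with the same $T$, $P$, $Q$ and $J$. These are the stationary points of the off-shell function $M(R)-TS(R)$ at fixed $T$. A state with $C_P<0$ is a local maximum of this function, which grows without bound at large $R$. Such a state therefore never has the lowest $G$.

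Property (\ref{prop}) limits the number of branches for both black holes. Given three zeros of $\cA$, there is a dip strictly between the first and the last, and so no further zero can follow. Hence \emph{an isobar has at most three Davies points}. There is also a dip between any two branches on which $T$ increases. Hence \emph{there are at most two stable branches, and no triple point}. Both bounds are attained by the RN-AdS black hole with the quadratic GUP \cite{ML}.

\subsection{One stable branch}

In this case $T(R)$ either increases throughout, or first decreases and then increases. The stable branch always has the lowest $G$, and there is no first-order or zeroth-order transition. This covers all Born-Infeld black holes with $k=0$ or $k=-1$.

\subsection{Two stable branches}

We call the two branches intermediate and large, and denote their lowest temperatures by $T_{\rm i}$ and $T_{\rm l}$. Where both exist,
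\begin{equation}
\frac{d}{dT}(G_{\rm l}-G_{\rm i})=S_{\rm i}-S_{\rm l}<0,
\end{equation}
so their free energies cross at most once. At the highest temperature of the intermediate branch, the off-shell function decreases from the intermediate state to the large one. Thus $G_{\rm l}<G_{\rm i}$ there. This leaves three possibilities.
\begin{enumerate}
\item $T_{\rm i}\le T_{\rm l}$. At $T_{\rm l}$ the off-shell function increases from the intermediate state to the large one, so $G_{\rm i}<G_{\rm l}$. There is exactly one transition, which is VdW-like and of first order.
\item $T_{\rm i}>T_{\rm l}$, and $G_{\rm i}<G_{\rm l}$ at $T_{\rm i}$. On heating, the large black hole jumps to the intermediate branch by a zeroth-order transition at $T_{\rm i}$. It returns by one first-order transition. This is the RPT.
\item $T_{\rm i}>T_{\rm l}$, and $G_{\rm i}\ge G_{\rm l}$ at $T_{\rm i}$. The large black hole is always preferred.
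\end{enumerate}

\subsection{The critical isobar}

A critical point through which $T$ does not increase is not a local minimum of the off-shell function, and some state at larger $R$ has lower $G$. At a physical critical point the only dip has $\cA=0$. The isobar then has a single stable branch, and the critical state has the lowest $G$. This justifies the definition made in Sec.~2.

At the physical critical point one has
\begin{equation}
\partial_S^3T>0,\qquad \partial_P\partial_ST>0 .
\end{equation}
For the Born-Infeld black hole these follow from the simplicity of the zero $R_+$ and from $\beta>1/2$. For the Kerr-Newman black hole they follow from $h^{(4)}>0$ and Lemma~\ref{L2}. Just below the critical pressure a small unstable interval therefore opens, and case 1 above applies. The critical point is the nondegenerate, mean-field end point of a first-order line.

\section{Conclusion and Discussion}

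We have counted the physical critical points of the Kerr-Newman-AdS and Born-Infeld-AdS black holes for every GUP of the form (\ref{gup}). The results are collected in Table~\ref{tab}. They hold for all parameter values and involve no expansion in the minimal length.

\begin{table}[h]
\centering
\begin{tabular}{|l|c|c|c|}
\hline
black hole&condition&Davies points per isobar&physical critical points\\\hline
Born-Infeld&$k=0,-1$&$\le1$&0\\
Born-Infeld&$k=1,\ F_*\le1$&$\le3$&0\\
Born-Infeld&$k=1,\ F_*>1$&$\le3$&1\\
Kerr-Newman&$|J|<J_*(Q)$&$\le3$&0\\
Kerr-Newman&$|J|>J_*(Q)$&$\le3$&1\\\hline
\end{tabular}
\caption{Davies points and physical critical points for any GUP of the form (\ref{gup}). The quantity $F_*$ is given by (\ref{Rstar}) and (\ref{Fstar}).}\label{tab}
\end{table}

Rotation, Born-Infeld nonlinearity and higher powers of the momentum all move the threshold. They do not create a second physical critical point, a triple point or a repeated reentrance. In this sense the richer phase structure expected in \cite{ML} does not occur.

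We have taken the prescription (\ref{ST}) as the definition of the model, and have compared only equilibrium black holes of the given family. A remnant at $R=\alpha$, thermal AdS and hairy solutions are not counted as phases. We have not located the pressure window of the RPT. A GUP with a linear term or with negative coefficients need not obey Lemma~\ref{Lgup}, and its phase structure remains to be determined.

\end{document}
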